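# Probabilistic bisection converges as quickly as stochastic approximation, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frazier, Henderson and Waeber showed that probabilistic bisection finds the root of a noisy function of one variable at almost the rate $T^{-1/2}$. They left higher dimensions open. We give a probabilistic bisection algorithm in $\mathbb R^d$ that attains this rate exactly, with a dimension-free leading constant. Like noiseless bisection, its cost depends only logarithmically on the size of the function. The cost also contains a mixed term, dimension times noise level, which we prove is necessary. This determines the complexity of stochastic root finding up to logarithms, at every noise level, whenever the noise has effective rank at least $\sqrt d$. For stochastic convex optimization we improve the best known upper bound and answer an open problem of Marsden, O'Carroll, Sidford and Zhang in the negative.

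## 1. Problems and previous results

Throughout, $|\cdot|$ is the Euclidean norm, $c$ and $C$ are positive absolute constants, and a tilde hides logarithmic factors.

An algorithm queries an unknown measurable vector field $F$ with $|F|\le L$. A query at $x\in\mathbb R^d$ returns $F(x)+\xi$, where, conditionally on the past,

$$
\mathbb E\xi=0,\qquad \mathbb E|\xi|^2\le\sigma^2,\qquad \mathbb E\langle \xi,e\rangle^2\le v^2\quad\text{for all unit vectors } e .
$$

We may assume $v^2\le\sigma^2\le dv^2$. The ratio $\sigma^2/v^2$ is the *effective rank* of the noise. If only $\sigma$ is known, take $v=\sigma$. We count queries, not arithmetic operations.

**Root finding.** The field is defined on a convex body $X$ of diameter at most $R$, and for some $x^*\in X$,

$$
\langle F(x),x-x^*\rangle\ge\mu|x-x^*|^2\qquad(x\in X). \tag{1}
$$

No continuity or monotonicity is assumed. The goal is a point within distance $r$ of $x^*$. Put

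$$N=\sigma^2/(\mu r)^2,\qquad V=v/(\mu r).$$

For $d=1$ this contains the setting of [1, Theorem 2]. There a query returns a sign that is correct with probability at least $\frac12+\frac\mu2|x-x^*|$, and one can take $L=\sigma=1$.

**Convex minimization.** Here $F(x)$ is a subgradient of a convex $L$-Lipschitz function $f:\mathbb R^d\to\mathbb R$ that has a minimizer of norm at most $R$. The goal is a point with $f\le\min f+\varepsilon$. Put

$$N=\sigma^2R^2/\varepsilon^2,\qquad V=vR/\varepsilon .$$

In the *inexact* version we assume only that $f(u)\ge f(x)+\langle F(x),u-x\rangle-\varepsilon/10$ for all $u,x$.

The best previous results known to me are the following.

- **Bisection in one dimension.** Probabilistic bisection is due to Horstein [2]. Frazier, Henderson and Waeber [1] obtain error $O_P(T^{-1/2+\beta})$ from $T$ queries, for any $\beta>0$, and state the case $d>1$ as open. For sub-Gaussian noise, Yu, Banerjee and Ritov [3] obtain $\tilde O(T^{-1/2})$ by sequential-test bisection. They obtain $T^{-1/2}$ when there is a positive derivative at the root. Their multivariate extension concerns level sets of a scalar function.
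- **Stochastic approximation** solves the two problems with $O(N+L^2/(\mu r)^2)$ and $O(N+L^2R^2/\varepsilon^2)$ queries [4]. These bounds are polynomial in $L$.
- **Cutting planes.** Without noise, the center-of-gravity method minimizes with $O(d\log(LR/\varepsilon))$ queries [5]. With noise, Marsden, O'Carroll, Sidford and Zhang [6] obtain $\tilde O(dN+d)$. For noise that is sub-exponential at scale $v$ in every direction, they obtain $\tilde O(dV^2+d)$. Their lower bounds do not exceed order $N+d$. Their Open Problem 1 asks whether $\tilde O(N+d)$ queries always suffice.

## 2. New results

**Theorem 1.** Let $X\subset\mathbb R^d$ be a convex body of diameter at most $R$, and let $F$ be any field on $X$ with $|F|\le L$. For $\varepsilon>0$, put $N=\sigma^2R^2/\varepsilon^2$ and $V=vR/\varepsilon$. The algorithm of Section 3 makes at most

$$
C\Big(N+d\,(1+V)\log\big(2+(L+\sigma)R/\varepsilon\big)\Big) \tag{2}
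$$

queries. It returns points $x_t\in X$ and probability weights $\lambda_t$ such that, for each fixed $u\in X$, with probability at least $0.9$,

$$
\sum_t\lambda_t\langle F(x_t),x_t-u\rangle\le\varepsilon. \tag{3}
$$

If it is run with $v=\sigma$, then with probability at least $0.9$, (3) holds for all $u\in X$ simultaneously.

Take $u$ to be a minimizer and replace $\varepsilon$ by $\varepsilon/2$. By Jensen's inequality, $\bar x=\sum_t\lambda_tx_t$ then solves convex minimization, exact or inexact, within the bound (2). Under a variance bound alone, this improves $\tilde O(dN+d)$ to $O(N)+\tilde O(d\sqrt N+d)$. Since $N\le dV^2$, it also recovers the sub-exponential bound of [6] from second moments alone. The simultaneous statement covers monotone variational inequalities.

**Theorem 2 (root finding).** Assume (1).

(a) Let $\Lambda=\log(16+R/r+(L+\sigma)/(\mu r))$ and $0<\alpha\le1/2$. Root finding can be solved with probability at least $1-\alpha$ using at most

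$$
C\big(N+dV\Lambda+d\Lambda\log^2\Lambda\big)\log(1/\alpha)
$$

queries.

(b) Let $\sigma>0$. There is an algorithm that is given $T,X,L,\sigma$ but not $\mu$, and makes at most $T$ queries. For every integer $i\ge1$ with $2^{-i}\le\mu$, its output satisfies

$$
\limsup_{T\to\infty}\ \mathbb P\Big(\sqrt T\,|\hat x_T-x^*|>C\,i^{3/2}2^i\sigma\Big)\le2^{1-i}.
$$

In particular, $\sqrt T\,|\hat x_T-x^*|$ is tight, with a limiting tail bound free of $d$ and $L$.

**Theorem 3 (lower bounds).** Let $d\ge C$. Suppose a randomized algorithm makes at most $T$ queries and succeeds with probability at least $1/2$ on every instance with the given parameters. The following bounds hold even for i.i.d. Gaussian noise of known covariance.

(a) For root finding on a ball of radius $200r$, with $L=d^2\mu r$,

$$
T\ge c\Big(N+\frac{d\,\big(1+\min\{V,N^{1/3}\}\big)}{\log d}\Big).
$$

(b) For convex minimization with $L=d^2\varepsilon/R$ and $C\le V^2\le N\le d^2$,

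$$
T\ge c\,d\min\{V^{1/2},N^{1/7}\}/\log d .
$$

(c) For inexact convex minimization with the parameters of (b),

$$
T\ge c\,d\min\{V,N^{1/4}\}/\log d .
$$

These theorems have two main consequences.

**The complexity of root finding.** For the class in Theorem 3(a), the complexity is

$$\tilde\Theta(N+dV+d)$$

whenever $N\ge V\min\{V^2,d\}$. Since $\min\{V^2,d\}\le V\sqrt d$, this holds at every noise level if the effective rank is at least $\sqrt d$. By (c), the term $dV$ is also necessary for inexact minimization when $V^4\le N\le d^2$.

**Open Problem 1 of [6] has a negative answer.** Take $v=\sigma$ and $N=d$ in (b). All parameters are polynomial in $d$, so the proposed bound is $\tilde O(d)$. Yet $c\,d^{8/7}/\log d$ queries are necessary. Section 5.5 extends this to differentiable $f$, as assumed in [6].

**What is not settled.** Under a variance bound alone, the mixed term lies, up to logarithms, between $dN^{1/3}$ and $dN^{1/2}$ for root finding. For exact minimization it lies between $dN^{1/7}$ and $dN^{1/2}$. Our algorithm also differs from that of [1], whose exact rate we do not determine.

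## 3. The algorithm and proof of Theorem 1

As in probabilistic bisection, we keep a belief distribution, query its center, and reduce the weight on the wrong side of the answer. There are two kinds of update.

- A *cut* averages several answers and discounts a half-space. It makes progress when the field is large on the scale of the belief.
- A *tilt* multiplies the belief by the exponential of a linear function built from one answer. It makes progress when the field is small on that scale.

Because cuts need not resolve small fields, they can average about $V$ answers instead of $V^2$.

Tilting a Gaussian is a known form of gradient descent [7]. Inequalities such as (3) are the accuracy certificates of [8]. A deterministic hybrid of gradient steps and ellipsoid cuts appears in [9].

### 3.1 Definition

Rescale $x$ and $F$ so that $R=\varepsilon=1$. Then $N=\sigma^2$ and $V=v$. For an absolute constant $A\ge32$ chosen below, set

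$$
\gamma=\frac1{A(1+L+\sigma)},\qquad D=d\log\frac1\gamma,\qquad K=\Big\lceil A\Big(1+v+\frac{\sigma^2}{D}\Big)\Big\rceil,\qquad \eta=\frac1{24K}.
$$

Let $c_0$ be the constant of Lemma 4. Put $c_1=\min\{1/192,\,c_0/2\}$ and $n=\lceil16KD/c_1\rceil$.

Fix $x_0\in X$. Let $\nu_1$ have density proportional to $e^{-D|x-x_0|^2/2}$ on $X$. In round $t=1,\dots,n$, let $x_t$ be the mean of $\nu_t$, and let $\|g\|_t$ be the standard deviation of $\langle g,\cdot\rangle$ under $\nu_t$.

1. With probability $1/K$, **cut**. Let $g_t$ be the average of $K$ answers at $x_t$, and put
$$h_t(x)=K^{-1/2}\max\{\langle g_t,x-x_t\rangle,0\}.$$
2. Otherwise, obtain one answer $g_t'$ at $x_t$. If $\|g_t'\|_t>\sqrt K$, put $g_t=0$ and $h_t=0$. If $\|g_t'\|_t\le\sqrt K$, **tilt**: obtain a fresh answer $g_t$ at $x_t$, and put
$$h_t(x)=\eta\langle g_t,x-x_t\rangle .$$
3. Let $\nu_{t+1}\propto e^{-h_t}\nu_t$.

Abort if more than $300n$ queries would be needed.

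To define the output, let $H=\sum_th_t$. Call a vector $w$ admissible if $w_t=\eta$ for tilts, $0\le w_t\le K^{-1/2}$ for cuts, and $w_t=0$ otherwise. Then $H(x)=\max_w\sum_tw_t\langle g_t,x-x_t\rangle$ over admissible $w$. By the minimax theorem, we can choose an admissible $w$ with

$$
\min_{x\in X}\sum_tw_t\langle g_t,x-x_t\rangle=\min_XH. \tag{4}
$$

Return $\lambda_t=w_t/\sum_sw_s$, or arbitrary weights if $w=0$.

The number of queries is $O(KD)=O(D+Dv+\sigma^2)$, which is (2). Without the abort rule, the expected number is at most $3n$. So an abort has probability at most $0.01$, and we analyze the process without it.

### 3.2 Log-concave estimates

We use two standard facts.

- A centered log-concave real random variable $U$ with standard deviation $s$ satisfies $\mathbb P(|U|>\tau s)\le e^{1-\tau}$ for all $\tau\ge0$ [10, Lemma 5.7].
- If $\phi$ is convex, a density proportional to $e^{-D|x-x_0|^2/2-\phi(x)}$ on a convex set has covariance at most $I/D$ [11].

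**Lemma 4.** Let $Y\sim\nu_t$ and $\Psi(g)=\log\mathbb Ee^{\langle g,Y-x_t\rangle}$. There is an absolute constant $c_0\in(0,1)$ such that:

1. $\|g\|_t^2\le|g|^2/D$ and $\Psi(g)\le|g|^2/(2D)$ for all $g$.
2. If $\|g\|_t\le1/2$, then $\Psi(g)\le6\|g\|_t^2$.
3. If $\|g\|_t\ge1/4$, then $\mathbb Ee^{-\max\{\langle g,Y-x_t\rangle,0\}}\le e^{-c_0}$.

*Proof.* Every $h_t$ is convex. The Hessian of $\Psi$ is the covariance of a linear tilt of $\nu_t$, so it is at most $I/D$. Since $\Psi(0)=0$ and $\nabla\Psi(0)=0$, part 1 follows.

Let $U=\langle g,Y-x_t\rangle$ and $s=\|g\|_t$. The tail bound gives $\mathbb E|U|^j\le e\,j!\,s^j$. For $s\le1/2$ we get $\mathbb Ee^U\le1+e\sum_{j\ge2}s^j\le1+6s^2$, which is part 2.

Also $\mathbb EU^4\le66s^4$, so Hölder's inequality gives $\mathbb EU^+=\frac12\mathbb E|U|\ge s/17$. By the Paley–Zygmund inequality, $\mathbb P(U\ge s/34)\ge34^{-2}$. Part 3 follows. ∎

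### 3.3 Progress

Call a cut *effective* if $\|g_t\|_t\ge\sqrt K/4$. Let $S$ be the number of tilts and $B$ the number of effective cuts, and put

$$P=\eta S/2+c_0B .$$

The contribution $\Delta_t$ of round $t$ to $P$ lies in $[0,1]$. Its conditional mean is at least $c_1/K$, as the following two cases show.

Suppose $\|F(x_t)\|_t\le\sqrt K/2$. By Lemma 4(1) and Markov's inequality, an answer $g_t'$ has $\|g_t'\|_t>\sqrt K$ with probability at most $4\sigma^2/(DK)\le1/2$. So a tilt occurs with probability at least $1/4$, and the conditional mean is at least $\eta/8=1/(192K)$.

Suppose instead $\|F(x_t)\|_t>\sqrt K/2$. A cut fails to be effective with probability at most $16\sigma^2/(DK^2)\le1/2$. So the conditional mean is at least $c_0/(2K)$.

Since $e^{-\Delta_t}\le1-\Delta_t/2$, we obtain $\mathbb Ee^{-P}\le e^{-c_1n/(2K)}\le e^{-8D}$. As $D\ge1$,

$$
\mathbb P(P<3D)\le e^{-5D}\le0.01. \tag{5}
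$$

### 3.4 The total mass

For tilts and cuts write $\xi_t=g_t-F(x_t)$. Fix $u\in X$ and define four error terms:

$$
E_1=\frac{\eta^2}{D}\sum_{\rm tilts}|g_t-g_t'|^2,\qquad
E_2=\gamma\Big(\eta\sum_{\rm tilts}|g_t|+K^{-1/2}\sum_{\rm cuts}|g_t|\Big),
$$

$$
E_3=\eta\Big|\sum_{\rm tilts}\langle\xi_t,x_t-u\rangle\Big|,\qquad
E_4=K^{-1/2}\sum_{\rm cuts}|\langle\xi_t,x_t-u\rangle| .
$$

We estimate $Z=\int e^{-H}d\nu_1=\prod_t\int e^{-h_t}d\nu_t$ from both sides.

In a tilt, $2\eta\|g_t'\|_t\le1/2$. Convexity of $\Psi$ and Lemma 4 give

$$
\begin{aligned}
\Psi(-\eta g_t)&\le\tfrac12\Psi(-2\eta g_t')+\tfrac12\Psi\big(-2\eta(g_t-g_t')\big)\\
&\le12\eta^2K+\frac{\eta^2}{D}|g_t-g_t'|^2,
\end{aligned}
$$

and $12\eta^2K=\eta/2$. Every cut contributes a factor at most $1$ to $Z$, and an effective cut contributes at most $e^{-c_0}$. Therefore

$$
\log Z\le\eta S/2-c_0B+E_1=\eta S-P+E_1. \tag{6}
$$

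Let $\hat x$ minimize $H$ on $X$. The set $(1-\gamma)\hat x+\gamma X$ has $\nu_1$-measure at least $e^{-D/2}\gamma^d=e^{-3D/2}$. On this set, $H\le\min_XH+E_2$. Hence

$$
\log Z\ge-\tfrac32D-\min_XH-E_2. \tag{7}
$$

Put $E=E_1+E_2+E_3+E_4$. Combining (4), (6) and (7) gives

$$
\sum_tw_t\langle F(x_t),x_t-u\rangle\le-\min_XH+E_3+E_4\le\eta S-P+\tfrac32D+E. \tag{8}
$$

### 3.5 The error terms

We have $n\le C_1KD$ with $C_1=17/c_1$, which does not depend on $A$. We also have $\eta\le1/K$, $\sigma^2\le KD/A$ and $v\le K/A$. The decision to tilt is made before $g_t$ is drawn, so the sum in $E_3$ is a martingale. The expected number of cuts is $n/K$, and each cut averages $K$ answers. Thus

$$
\mathbb EE_1\le\frac{2n\sigma^2}{K^2D}\le\frac{2C_1D}{A},\qquad
\mathbb EE_2\le\frac{2\gamma(L+\sigma)n}{K}\le\frac{2C_1D}{A},
$$

$$
\mathbb EE_3\le\frac{\sigma\sqrt n}{K}\le D\sqrt{\frac{C_1}{A}},\qquad
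\mathbb EE_4\le\frac{nv}{K^2}\le\frac{C_1D}{A}.
$$

For a large absolute constant $A$, Markov's inequality gives $\mathbb P(E>D)\le0.01$.

By (5), with probability at least $0.97$ there is no abort, $P\ge3D$ and $E\le D$. On this event, (8) yields

$$
\sum_tw_t\langle F(x_t),x_t-u\rangle<\eta S\le\sum_tw_t .
$$

The strict inequality forces $w\ne0$. Dividing by $\sum_tw_t$ gives (3).

For the simultaneous statement, use

$$
\sup_uE_3\le\eta\Big|\sum_{\rm tilts}\xi_t\Big|+\eta\Big|\sum_{\rm tilts}\langle\xi_t,x_t-x_0\rangle\Big|,\qquad
\sup_uE_4\le K^{-1/2}\sum_{\rm cuts}|\xi_t| .
$$

When $v=\sigma$, these satisfy the expectation bounds above up to a factor of $2$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We combine Theorem 1 with three standard devices: restarts [12], the metric median [5], and Lepski's selection rule [13].

**(a)** Put $r_j=r\,2^{2^j+j-1}$. Then $r_0=r$ and $r_{j-1}^2/r_j=2^{j-3}r$. Let $J\ge0$ be least with $r_J\ge R$, so that $J=O(\log\Lambda)$. Start from any $p_J\in X$.

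For $j=J,\dots,1$, suppose $|p_j-x^*|\le r_j$. Apply Theorem 1 on $X\cap B(p_j,r_j)$ with $\varepsilon_j=\mu r_{j-1}^2/9$ and $u=x^*$. By (1), (3) and Jensen's inequality, $|\bar x-x^*|\le r_{j-1}/3$ with probability at least $0.9$.

Repeat this $O(j+\log(1/\alpha))$ times. Except with probability $\alpha2^{-j}$, more than half of the runs succeed. Let $p_{j-1}$ be an output that is within $2r_{j-1}/3$ of more than half of the outputs, or any output if there is none. When a majority succeeds, such an output exists and lies within $2r_{j-1}/3$ of a successful one. Hence $|p_{j-1}-x^*|\le r_{j-1}$.

Return $p_0$. Since $2r_j/\varepsilon_j=144\cdot2^{-j}/(\mu r)$, the total cost is at most

$$
C\sum_{j=1}^J\big(j+\log(1/\alpha)\big)\big(4^{-j}N+2^{-j}dV\Lambda+d\Lambda\big).
$$

This gives the stated bound. The bound on the cost holds whether or not (1) is true.

**(b)** For $1\le i\le\lceil\log T\rceil$, run (a) with $v=\sigma$, slope $2^{-i}$, failure probability $2^{-i}$ and target radius

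$$\rho_i=C_2\,i^{3/2}2^i\sigma/\sqrt T .$$

Call the output $\hat x_i$. In run $i$ we have $N=T/(C_2^2i^3)$, and $\Lambda=O(\log T)$ uniformly in $i$. The total cost is therefore at most $CT/C_2^2+o(T)$. For a large absolute constant $C_2$, this is at most $T$ for all large $T$. If the budget is insufficient, return any point.

Otherwise return $\hat x_\ell$ for the least $\ell$ such that $|\hat x_\ell-\hat x_j|\le2\rho_j$ for all $j>\ell$.

Fix $i$ with $2^{-i}\le\mu$. With probability at least $1-2^{1-i}$, all runs $j\ge i$ succeed. Then $i$ passes the test, so $\ell\le i$ and $|\hat x_\ell-x^*|\le3\rho_i$. ∎

## 5. Proof of Theorem 3

In the hard instances, $x=(y,z)$, and progress is possible only in a thin valley where $z$ is close to a multiple of $Wy$. The matrix $W$ is unknown, and the noise masks its rows. Entering the valley at an essentially new $y$ requires order $d$ bits about $W$, while a query supplies only $O(\log d)$ bits. We force $k$ such entries.

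### 5.1 A guessing game

Fix positive integers $k,m,n$ and a number $s>0$. Call $u_1,\dots,u_k\in\mathbb R^m$ a *staircase* if, for at least $k/2$ indices $j$, there is a coordinate $\iota$ with

$$
|u_j(\iota)|\ge100/s,\qquad\sum_{l<j}|u_l(\iota)|\le1/s .
$$

Let $W\in\mathbb R^{n\times m}$ have independent $\mathcal N(0,2s^2)$ entries and rows $W_1,\dots,W_n$. Put $W_0=0$. Independently, let $\xi_1,\xi_2,\dots$ be i.i.d. $\mathcal N(0,2ks^2I_m)$.

In round $t$, a deterministic player receives a symbol $\omega_t\in\{-n,\dots,n\}$, one extra bit, and the vector

$$\xi_t-\operatorname{sgn}(\omega_t)W_{|\omega_t|}.$$

The symbols and bits may be arbitrary measurable functions of $W$ and the noise. After $T$ rounds, the player outputs $u_1,\dots,u_k\in\mathbb R^m$ and $b_1,\dots,b_k\in\mathbb R^n$. The player *wins* if $(u_j)$ is a staircase and $\|Wu_j-b_j\|_\infty\le1$ for all $j$.

**Lemma 5.** If $T\le nk/2$, the player wins with probability at most $(4n+2)^Te^{-nk/2}$.

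*Proof.* For a staircase, put $G_j=I+s^2\sum_{l\le j}u_lu_l^{\top}$. Each ratio $\det G_j/\det G_{j-1}$ is at least $1$. For $j$ and $\iota$ as in the definition, Cauchy–Schwarz gives

$$
\frac{\det G_j}{\det G_{j-1}}=1+s^2u_j^\top G_{j-1}^{-1}u_j\ge\frac{s^2u_j(\iota)^2}{(G_{j-1})_{\iota\iota}}\ge\frac{10^4}{2}\ge e^8 .
$$

Hence $\det G_k\ge e^{4k}$.

Fix one of the $(4n+2)^T$ sequences of symbols and bits, and consider the game in which this sequence is always used. By a union bound, it suffices to show that this game is won with probability at most $e^{-nk/2}$.

Condition on the received vectors. This fixes the output and leaves the rows of $W$ independent and Gaussian. A row observed $T_i$ times has conditional covariance $2s^2(1+T_i/k)^{-1}I$. At least $n/2$ rows have $T_i\le k$, and so have covariance at least $s^2I$. For each such row, if the output is a staircase,

$$
\begin{aligned}
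\mathbb P\big(|\langle W_i,u_j\rangle-b_j(i)|\le1\ \text{ for all } j\big)
&\le e^{k/2}\,\mathbb E\exp\Big(-\tfrac12\sum_j(\langle W_i,u_j\rangle-b_j(i))^2\Big)\\
&\le e^{k/2}(\det G_k)^{-1/2}\le e^{-k}.
\end{aligned}
$$

The second inequality is a Gaussian integral. Multiplying over these rows proves the lemma. ∎

### 5.2 The common construction

The problems are invariant under rescaling $x$ and $F$, so we may choose convenient units. Write $x=(y,z)\in\mathbb R^m\times\mathbb R^n$, where $n=d-m\ge d/2$. Draw $W$ as above and put $M=20s\sqrt{mn}$. By Markov's inequality, the event

$$\mathcal G=\{\|W\|_F\le M\}$$

has probability at least $0.995$. Our instances belong to the required class on $\mathcal G$. So the algorithm succeeds on the random instance with probability at least $0.49$.

The noise is $(\xi_t,0)$. Its largest directional variance is $2ks^2$, and its total variance is $2ks^2m$.

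Each instance has further hidden variables $a=(a_1,a_2,\dots)$, independent of each other and of everything else. It has a *valley*, which is a subset of $\{\|Mz-Wy\|_\infty\le1\}$ not depending on $a$. It also has an integer *level* $\pi(y)\ge0$. The definitions below have two properties.

- **(P1)** Whether $\pi(y)\ge j$ is determined by $y,a_1,\dots,a_j$. Off the valley, $F$ does not depend on $a$. At a valley point of level $j<k$, it depends on $a$ only through $a_1,\dots,a_{j+1}$.
- **(P2)** Except possibly at valley points of level at least $k$, there is a symbol $\omega$ such that $F(x)$ equals $(-\operatorname{sgn}(\omega)W_{|\omega|},0)$ plus a fixed function of $(x,a,\omega)$.

For $0\le j\le k$, let $x^{(j)}=(y^{(j)},z^{(j)})$ be the first valley query of level at least $j$, or $0$ if there is none. All earlier valley queries have level below $j$. Thus (P1) implies that

$$
x^{(j)}\ \text{is independent of}\ (a_{j+1},a_{j+2},\dots). \tag{9}
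$$

Let $\mathcal R$ be the event that some valley query has level at least $k$. Suppose that

$$
T+1\le\frac{nk}{4\log(4n+2)}. \tag{10}
$$

Condition on $a$ and on the algorithm's random bits. By (P2), a player of the guessing game can simulate the algorithm up to the query $x^{(k)}$. The extra bit tells the player whether each query lies in the valley, so the player can identify every $x^{(j)}$. By Lemma 5, even with $T+1$ rounds the player wins with probability at most $e^{-nk/4}\le0.01$.

In each construction we will call certain indices $j\in\{1,\dots,k\}$ *bad*, and verify two claims:

1. Each $j$ is bad with probability at most $1/100$.
2. If $\mathcal R$ occurs and at most $k/2$ indices are bad, the player wins.

By Markov's inequality, these claims and (10) imply

$$
\mathbb P(\mathcal R)\le0.03. \tag{11}
$$

We then show that (11) is incompatible with the algorithm's success. So (10) fails, and $T\ge c\,dk/\log d$.

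### 5.3 Root finding: part (a)

**The mixed term.** Let $1\le k\le\sqrt d$, $m=2k$, $s=40000$ and $\delta=1/(sk)$. Let $a$ be uniform on $[-1,1]^m$, and put

$$
x^*=(a,Wa/M),\qquad X=B(0,2\sqrt k),\qquad r=\sqrt k/100,\qquad\mu=1/(16k).
$$

The valley is $\{\|Mz-Wy\|_\infty\le1\}$. The level $\pi(y)$ is the largest $j$ such that $|y_l-a_l|\le\delta$ for all $l\le j$. Define $F$ as follows.

- Off the valley, take the first $i$ with $|Mz_i-\langle W_i,y\rangle|>1$, and put $F(x)=\operatorname{sgn}(Mz_i-\langle W_i,y\rangle)\,(-W_i,Me_i)$.
- In the valley, if $j=\pi(y)+1\le m$, put $F(x)=\delta^{-1}\operatorname{sgn}(y_j-a_j)\,(e_j,0)$.
- Otherwise put $F(x)=x-x^*$.

In the first two cases $\langle F(x),x-x^*\rangle>1$. On $\mathcal G$ we have $x^*\in X$, so $\mu|x-x^*|^2\le1$ on $X$, and (1) holds in all three cases. On $\mathcal G$ we also have $|F|/(\mu r)=O(k\sqrt d)\le d^2$. The noise parameters of this instance are $V=O(k)$ and $N=O(k^3)$.

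Call $j$ bad if $|y_j^{(j-1)}-a_j|<1/100$. By (9), this has probability at most $1/100$. On $\mathcal R$, set

$$
u_j=\tfrac12\big(y^{(j-1)}-y^{(k)}\big),\qquad b_j=\tfrac M2\big(z^{(j-1)}-z^{(k)}\big).
$$

Both points lie in the valley, so $\|Wu_j-b_j\|_\infty\le1$. If $j$ is not bad, then

$$
|u_j(j)|\ge\tfrac12\Big(\frac1{100}-\delta\Big)\ge\frac{100}s,\qquad\sum_{l>j}|u_l(j)|\le k\delta=\frac1s .
$$

So if at most $k/2$ indices are bad, the reversed sequence $u_k,\dots,u_1$ is a staircase. This proves (11).

By (P1), outside $\mathcal R$ the output coincides with a random variable independent of $a_{k+1},\dots,a_{2k}$. A ball of radius $r$ in $\mathbb R^k$ covers at most a fraction $(\sqrt{2\pi e}/200)^k\le0.03$ of $[-1,1]^k$. Thus the success probability is at most $0.06$, a contradiction.

Take $k=\lfloor c'\min\{V,N^{1/3}\}\rfloor$ for a small absolute constant $c'$. This gives the mixed term. If $k=0$, that term is $O(d/\log d)$. If $k>\sqrt d$, it is at most $N$. Both cases are covered by the next two standard arguments.

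**The term $d/\log d$.** Let $x^*$ be uniform on $X=B(0,200r)$, and use no noise. Let $i$ maximize $|x_i-x_i^*|$, and put $F(x)=\pm400\mu r\sqrt d\,e_i$, with the sign of $x_i-x_i^*$. Then (1) holds, and there are only $2d$ possible answers. The success probability is at most $(2d)^T200^{-d}$, so $T\ge cd/\log d$.

**The term $N$.** Let $F(x)=\mu(x-x^*)$, with noise $\mathcal N(0,\sigma^2I/d)$. Draw $x^*\sim\mathcal N(0,200r^2I/d)$, so that $x^*\in X$ with probability at least $0.995$. If $T\le N/200$, the posterior of $x^*$ is Gaussian with covariance at least $100r^2I/d$. Any ball of radius $r$ then has posterior mass at most $\mathbb P(\chi_d^2\le d/100)<0.2$. So $T>N/200$.

The maximum of the three bounds is at least a third of their sum. This proves (a). ∎

### 5.4 Convex minimization: parts (b) and (c)

For (b), put $\delta=1/(4k)$ and $\kappa=2\delta$. For (c), put $\delta=1/40$ and $\kappa=0$. In both cases let

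$$
s=100/\delta,\qquad m=200sk^2,\qquad\varepsilon=1/4,\qquad R=4\sqrt k .
$$

Let $a_1,\dots,a_k$ be independent and uniform on $\{1,\dots,m\}$. Write $y^+$ and $y^-$ for the coordinatewise positive and negative parts of $y$. Define the *pieces*

$$
\begin{aligned}
p_{\pm i}&=\pm(Mz_i-\langle W_i,y\rangle)-1 &&(1\le i\le n),\\
p_0&=\max\{\|y\|_1/k,\ \|y\|_\infty\}-2,\\
q_j&=-y_{a_j}^+-j\kappa &&(1\le j\le k),
\end{aligned}
$$

and the objective

$$
f(y,z)=\|y^-\|_1+\max\Big\{\max_{|\omega|\le n}p_\omega,\ \max_{j\le k}q_j\Big\}.
$$

The pieces $q_j$ adapt Nemirovski's chain construction [14]. Each piece plus $\|y^-\|_1$ is convex, because $\|y^-\|_1-y_\iota^+=-y_\iota+\sum_{l\ne\iota}y_l^-$. So $f$ is convex.

**Minimizers.** Clearly $f\ge-1$. Equality holds when $y$ is the indicator vector of $\{a_1,\dots,a_k\}$ and $z=Wy/M$. Since $k\kappa\le1/2$, every $\varepsilon$-minimizer satisfies

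$$
\|Mz-Wy\|_\infty\le\tfrac14,\qquad p_0\le-\tfrac34,\qquad y_{a_j}\ge\tfrac14\ge\delta\ \text{ for all }j. \tag{12}
$$

On $\mathcal G$, (12) gives $|y|\le\frac54\sqrt k$ and $|z|\le|y|+1$. So all $\varepsilon$-minimizers have norm at most $R$.

**The oracle.** The valley is the set where every $p_\omega\le0$. The level $\pi(y)$ is the largest $j\le k$ such that $y_{a_l}\ge\delta$ for all $l\le j$.

At $x$, discard the pieces $q_j$ with $j>\pi(y)+1$. Take the first maximal remaining piece in a fixed order. Let $F(x)$ be a subgradient, chosen by a fixed rule, of that piece plus $\|y^-\|_1$. All $q_j\le0$, so no $q_j$ is chosen off the valley. Properties (P1) and (P2) follow, with $\omega=\pm i$ if $p_{\pm i}$ is chosen and $\omega=0$ otherwise.

If $\pi=\pi(y)<k$, then $q_{\pi+1}>-\delta-(\pi+1)\kappa$, while every discarded piece is at most $-(\pi+2)\kappa$.

- In case (b), discarding does not change the maximum, so $F(x)\in\partial f(x)$.
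- In case (c), discarding lowers the maximum by at most $\delta=\varepsilon/10$, so $F$ is a valid inexact subgradient.

**Parameters.** The noise parameters of this instance are $V=O(ks)$ and $N=O(k^4s^3)$. These are $O(k^2)$ and $O(k^7)$ in case (b), and $O(k)$ and $O(k^4)$ in case (c). So we may take, respectively,

$$
k=\lfloor c'\min\{V^{1/2},N^{1/7}\}\rfloor\qquad\text{and}\qquad k=\lfloor c'\min\{V,N^{1/4}\}\rfloor .
$$

For $c'$ small and then $C$ large, the hypothesis $C\le V^2\le N\le d^2$ gives $k\ge1$ and $m\le d/2$. On $\mathcal G$, both $|F|$ and the Lipschitz constant of $f$ are at most $3M$. Moreover $3MR/\varepsilon=O(\sqrt{dk^3s^3})=O(d^{3/2})\le d^2$.

**Conclusion.** Count the algorithm's output as query $T+1$. By (12), success implies $\mathcal R$.

Call $j$ bad if $\sum_{1\le l<j}|y^{(l)}_{a_j}|>1/s$. Each $y^{(l)}$ has $\ell_1$-norm at most $2k$, and by (9) it is independent of $a_j$ for $l<j$. So the sum has expectation at most $2k^2/m=1/(100s)$. Hence $j$ is bad with probability at most $1/100$.

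On $\mathcal R$, set $u_j=y^{(j)}$ and $b_j=Mz^{(j)}$. Then $\|Wu_j-b_j\|_\infty\le1$ and $u_j(a_j)\ge\delta=100/s$. If at most $k/2$ indices are bad, $(u_j)$ is a staircase. So (11) holds, and the success probability is at most $0.03$. This contradiction proves (b) and (c). ∎

### 5.5 Differentiable objectives

The problem in [6] assumes differentiable $f$ and success probability $2/3$. Suppose an algorithm solves that problem with radius $2R$ and accuracy $\varepsilon/2$. These changes affect $N$ and $V$ only by constant factors.

For $f$ as in case (b), draw $\zeta$ uniformly from the unit ball and put

$$\tilde f(x)=\mathbb E_Uf(x+\zeta+\tau U),$$

where $U$ is also uniform on the unit ball. This function is convex, $L$-Lipschitz and continuously differentiable. It is within $L\tau$ of $f(\cdot+\zeta)$. For small $\tau$, its minimizers have norm at most $R+1\le2R$.

The function $f$ is a maximum of at most $Q$ affine functions, where $Q$ depends only on $d$. Condition on $f$, the noise and the algorithm's random bits. As long as each answer is one of the $Q$ slopes plus noise, the queries lie in a set of at most $TQ^T$ points. This set does not depend on $\zeta$.

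Consider the event that one of these points, shifted by $\zeta$, lies within $\tau$ of a hyperplane on which two of the affine functions tie. Its probability tends to $0$ with $\tau$, uniformly in $f$. Outside this event, $\nabla\tilde f(x)=F(x+\zeta)$ at every query.

So for small $\tau$ we can run the algorithm on the shifted oracle for $f$ and add $\zeta$ to its output. This finds an $\varepsilon$-minimizer of $f$ with probability at least $0.6$. The lower bound (b) therefore holds for differentiable objectives as well. ∎
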